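\documentclass{amsart}

\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Incompressible surfaces and tunnel number one knots}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $k$ be a tunnel number one knot with irreducible exterior in a closed orientable
3-manifold. We show that every incompressible surface of negative Euler characteristic
in the exterior of $k$, closed or with boundary of any slope, is made of two families
of annuli and a sequence of blocks of four kinds. We also determine exactly which
surfaces made in this way are incompressible. This extends Eudave-Mu\~noz's theorem on
closed meridionally incompressible surfaces and $(1,1)$-knots, where only one kind of
block appears. Answering his question, we show that a $(1,1)$-knot can have arbitrarily
many such surfaces. A tunnel number one knot in $S^3$ can have infinitely many.
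\end{abstract}

\maketitle

\section{Introduction}

The incompressible surfaces in a knot exterior have been described for only a few
families of knots, the model being the work of Hatcher and Thurston on 2-bridge knots
\cite{HT}. In this paper we describe them for knots of tunnel number one, that is,
knots whose exterior has a Heegaard splitting of genus two. This class contains the
$(1,1)$-knots, which meet each solid torus of a genus one splitting in a trivial arc.

Tori in manifolds of genus two were described by Kobayashi \cite{K}, and satellite
knots of tunnel number one by Morimoto and Sakuma \cite{MS}. Eudave-Mu\~noz constructed
closed and meridional surfaces of higher genus \cite{E1}, \cite{E2}. He then proved
that a closed meridionally incompressible surface in the complement of a $(1,1)$-knot
bounds a neighborhood of a toroidal graph \cite{E3}. There are later characterizations
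of meridional surfaces for $(1,1)$-knots \cite{ER}, of meridionally incompressible
surfaces of genus two for $(1,2)$-knots \cite{E4}, and of twice-punctured meridional
tori for tunnel number one knots \cite{ES}. The problem of treating closed and
meridional surfaces for all tunnel number one knots is posed in \cite{ER}.

We remove the restrictions of \cite{E3} on the knot, on the surface and on the ambient
manifold. Roughly, the description is the following. Sweep the exterior by copies of a
genus two Heegaard surface. An incompressible surface $S$, doubled if it does not
separate, can be placed so that it begins and ends with annuli, and has exactly
$|\chi(S)|$ saddles and no other critical points in between. The saddles come in pairs,
which we call blocks, and there are four kinds of blocks. We call such a surface a
chain. Conversely, whether a chain is incompressible is decided by comparing arcs on
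subsurfaces of the Heegaard surface, with at most $|\chi(S)|/2+1$ rearrangements.

In Section 3 we put a surface in this position, and recover the position found in
\cite{E3}. In Section 4 we prove the criterion for incompressibility. Its proof adapts
the weak reduction of Casson and Gordon \cite{CG} and Scharlemann and Thompson
\cite{ST}, in the form given by Bachman for surfaces with boundary \cite{B}. Thin
position of an incompressible surface with respect to a Heegaard splitting has also been
studied by Ichihara, Ozawa and Rubinstein \cite{IOR}. Both results hold as well for
closed manifolds of genus two and for tunnel number one links.

It is asked in \cite{E3} whether a $(1,1)$-knot can have two nonisotopic closed
meridionally incompressible surfaces, and a negative answer is suggested there. In
Section 5 we show that it can have arbitrarily many, and that a tunnel number one knot
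in $S^3$ can have infinitely many.

\section{Statement of results}

Let $E$ be a compact orientable irreducible 3-manifold whose boundary is a possibly
empty union of tori. Fix a genus two Heegaard splitting
$E=C_0\cup(\Sigma\times I)\cup C_1$, and think of the compression body $C_0$ as lying
on top. We also write $\Sigma$ for $\partial_+C_j$.

Surfaces are compact and two-sided, and may be disconnected. By the loop theorem, a
surface is incompressible exactly when its components are $\pi_1$-injective. The letter
$S$ denotes a properly embedded surface in $E$ such that
\begin{itemize}
\item every component of $S$ has negative Euler characteristic, and
\item the components of $E-S$ are colored black and white, with opposite colors on
the two sides of each component of $S$.
\end{itemize}
A connected separating surface can be so colored, and a non-separating one is replaced
by two parallel copies. Since $\partial E$ consists of tori, an incompressible $S$ is
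also $\partial$-incompressible. A closed surface in the complement of a knot $k$ is
\emph{meridionally incompressible} if each of its compressing disks in the ambient
manifold meets $k$ at least twice.

A \emph{level} is a nonempty family of disjoint essential curves on $\Sigma$, possibly
parallel, whose complementary regions are colored in the same alternating way. The black
part has Euler characteristic $0$, $-1$ or $-2$. The level is \emph{odd} if this number
is $-1$. Then there is one non-annular region of each color, and it is a pair of pants
or a once-punctured torus. Otherwise the level is \emph{even}. Then all non-annular
regions have the same color, which we call the color of the level.

Cutting a region along an arc, and giving the removed strip the other color, changes a
level by a saddle. A \emph{block} is a surface in $\Sigma\times[a,b]$ with two saddles,
joining two even levels, of one of the following kinds. For the first three, take an odd
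level, a non-annular region $P$, and two essential arcs $u,v\subset P$. The top level is
obtained by cutting along $u$, and the bottom level by cutting along $v$.
\begin{enumerate}
\item \emph{Toroidal.} $P$ is a once-punctured torus, and the slopes of $u$ and $v$
have intersection number $\Delta\geq 2$.
\item \emph{Parallel.} $P$ is a pair of pants, one arc joins two of its boundary
curves, and the other has both ends on the third.
\item \emph{Folded.} $P$ is a pair of pants, $u$ has both ends on one boundary curve,
and $v$ has both ends on another.
\item \emph{Exchange.} The bottom level is obtained from the top one by cutting its
non-annular part into annuli along two disjoint arcs.
\end{enumerate}
Note that (1)--(3) list all the pairs $u,v\subset P$ which cannot be made disjoint.

A \emph{cap} is a family of disjoint incompressible annuli in $C_j$, each meeting
$\Sigma$ and none parallel into $\Sigma$, with colored complementary regions. See
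\cite{K} and \cite[Section 5]{RS} for descriptions of such annuli in a handlebody.
We say that $S$ is a \emph{chain} if it is the union of a cap in $C_0$, a sequence of
blocks in $\Sigma\times I$, and a cap in $C_1$.

To decide whether a chain is incompressible we look at one color at a time. A
\emph{stack} consists of subsurfaces of $\Sigma$,
\[
P_0\subset Q_1\supset P_1\subset Q_2\supset\dots\subset Q_r\supset P_r ,
\]
and of submanifolds $Z_0\subset C_0$, $Z_1\subset C_1$ meeting $\Sigma$ in $P_0$, $P_r$.
We call the $Q_i$ \emph{peaks}, the $P_i$ \emph{valleys} and the $Z_j$ \emph{ends}.
Thickening the subsurfaces over consecutive intervals and adding the ends gives a
submanifold $N\subset E$, whose frontier is to be a surface $S$ as above. We require:
\begin{enumerate}
\item[(a)] All boundary curves are essential in $\Sigma$. If a valley $P$ is adjacent to
a peak $Q$, then $P\subset \mathrm{int}\,Q$ and each component of $Q-P$ meets
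$\partial Q$.
\item[(b)] The frontier of $Z_j$ in $C_j$ consists of incompressible annuli.
\item[(c)] Either $Z_j\cap\Sigma$ consists of annuli, and the end is \emph{thin}, or it
has Euler characteristic $-2$ and compresses in $Z_j$, and the end is \emph{thick}.
\end{enumerate}
Each side of a chain is a stack. Its peaks and valleys are the parts of that color in
the levels where $|\chi|$ has a local maximum or minimum. At a thick end the same
surface, up to a collar, is both valley and peak. Condition (c) is Claim 5(2).

A \emph{half-disk} for a surface $Q$ in $N$ is a disk in $N$ bounded by an essential arc
of $Q$ and an arc of $S$, and otherwise disjoint from $Q$. A solid torus is
\emph{trivial} if it is bounded by a longitudinal annulus of $S$ and one other annulus.
We \emph{prune} a stack by doing the following moves as long as possible. Each is an
isotopy of $N$ and preserves (a)--(c).
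\begin{enumerate}
\item[(P1)] Delete a trivial solid torus cut off by an annulus of $Z_j\cap\Sigma$ from
$Z_j$, together with that annulus.
\item[(P2)] If an annular component of a peak contains no component of one adjacent
valley, delete it, together with the annulus of the other valley that it contains.
\item[(P3)] If (P1) and (P2) do not apply and a peak differs from an adjacent valley only
by collars, omit both, unless the valley belongs to a thick end.
\end{enumerate}

Consider a pruned stack. An essential arc in $Q_i$ is \emph{upper} if it can be isotoped
off $P_{i-1}$, and \emph{lower} if it can be isotoped off $P_i$. There is one exception.
If $Z_0$ is thick, then $Q_1$ is $P_0$ with a collar, and its upper arcs are those having
a half-disk in $Z_0$. The lower arcs of $Q_r$ are defined likewise if $Z_1$ is thick.
These arcs are listed in Claim 5(3). A pruned stack is \emph{taut} if no peak has an
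upper arc disjoint from a lower arc.

\begin{theorem}
The frontier of a taut stack $N$ is incompressible in $N$.
\end{theorem}

Suppose that a peak $Q$ of a pruned stack has an upper arc $u$ disjoint from a lower arc
$v$. Write $Q-u$ for $Q$ cut along $u$. To \emph{split} the peak is to replace it by
\[
(Q-u)\supset(Q-u-v)\subset(Q-v).
\]
If $Q=Q_1$ and $Z_0$ is thick, we instead cut $Z_0$ along the half-disk of $u$ and begin
the sequence with $(Q-u-v)\subset(Q-v)$. A thick $Z_1$ is treated symmetrically. The
splitting \emph{fails} if a boundary curve of $Q-u-v$ is null-homotopic in $\Sigma$ or,
in the case of a thick end $Z_j$, in $C_j$.

\begin{theorem}
Let $S$ be a chain with $m$ blocks. For each of its two stacks, alternately prune and
split, making arbitrary choices, until the stack is taut or a splitting fails. There are
at most $m+1$ successful splittings in all, and $S$ is incompressible if and only if no
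splitting fails.
\end{theorem}

Our main result says that there are no other incompressible surfaces.

\begin{theorem}
If $S$ is incompressible, then it is isotopic to a chain with $|\chi(S)|/2$ blocks.
\end{theorem}

So the incompressible surfaces $S$ are, up to isotopy, exactly the chains which pass the
test of Theorem 2. As in \cite{E3} and \cite{ER}, this characterizes the pairs $(E,S)$.
We do not determine when two chains are isotopic, nor which chains lie in the exterior
of a knot in $S^3$.

\begin{corollary}
Let $S$ be closed and incompressible. There are disjoint incompressible annuli, each
properly embedded in one side of $S$ and not parallel into $S$, whose boundaries cut $S$
into pieces of Euler characteristic at least $-2$.
\end{corollary}

This should be compared with \cite{EN}, where acylindrical surfaces are studied in
relation to Heegaard genus, and are found in every genus for tunnel number two knots.

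Now let $M=R_0\cup(T\times I)\cup R_1$ be a genus one splitting. A \emph{toroidal graph}
$\Gamma$ consists of essential curves $\gamma_1,\dots,\gamma_n$ on successive level tori,
each joined to the next by a monotone arc. It is required that $\Delta\geq2$ for
consecutive terms of the sequence formed by the meridian of $R_0$, the curves
$\gamma_1,\dots,\gamma_n$, and the meridian of $R_1$. We will use the following fact
\cite[Theorem 4.1]{E1}, \cite[Theorem 1]{E3}:
\begin{equation}
\partial N(\Gamma)\ \text{ is incompressible in }\ M-\mathrm{int}\,N(\Gamma). \tag{$*$}
\end{equation}
If $k$ is a $(1,1)$-knot, then $\Sigma=\partial(R_0\cup N(k))$ is a Heegaard surface of
its exterior. It is a torus with a tube along $k$. Let $A$ be a meridian of the tube.

\begin{corollary}
Let $E$ be the exterior of a $(1,1)$-knot, and let $S$ be closed, connected and
meridionally incompressible. Then $S$ is isotopic to a chain whose levels miss $A$, whose
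blocks are all toroidal, and whose caps are single annuli.
\end{corollary}

This is the position reached in Claims 6 and 8 of \cite{E3}, from which the toroidal
graph is read off. The graph turns out not to be unique.

\begin{theorem}
Let $M$ be $S^3$, $S^1\times S^2$ or a lens space, and let $n\geq1$. There is a
$(1,1)$-knot in $M$ whose complement contains a closed meridionally incompressible
surface of each genus $2n,2n+1,\dots,3n$.
\end{theorem}

\begin{theorem}
There is a tunnel number one knot in $S^3$ whose complement contains a closed
meridionally incompressible surface of each odd genus $g\geq5$.
\end{theorem}

Knots with such surfaces of unbounded genus were found in \cite{EN}, but they have tunnel
number two. In \cite{E1} and \cite{E2} the knot changes with the genus.

\section{Proof of Theorem 3}

\begin{claim}
Let $F\subset C_j$ be an incompressible surface which misses an essential disk. Then no
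component of $F$ has negative Euler characteristic. In particular, if a component of $F$
is an essential disk, then $\chi(F)>0$.
\end{claim}

\begin{proof}
An essential disk cuts $C_j$ into solid tori and copies of $T^2\times I$, whose
fundamental groups are abelian.
\end{proof}

\begin{claim}
Let $F\subset C_j$ be incompressible, with $\chi(F)<0$. Suppose that no component is a
disk or an annulus parallel into $\Sigma$. Then $F$ can be $\partial$-compressed towards
$\Sigma$, and the result $F'$ is incompressible and has no disk components. If a curve
$A\subset\Sigma$ misses $\partial F$ and some essential disk of $C_j$, then the
$\partial$-compression can be chosen to miss $A$.
\end{claim}

\begin{proof}
Choose an essential disk $D$, missing $A$, with $|D\cap F|$ minimal. It meets $F$ by
Claim 1. If a component of $D\cap F$ cut off a disk from $F$, surgery along an innermost
or outermost such disk would give a better choice of $D$. So $D\cap F$ consists of arcs
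essential in $F$, and an outermost one in $D$ gives the $\partial$-compression.

The surface $F'$ is $F$ cut along an arc, so it is incompressible and $\chi(F')\leq0$. A
disk of $F'$ would come from an annulus of $F$. It would be essential, since the annulus
is not parallel into $\Sigma$, and this contradicts Claim 1.
\end{proof}

From now on $S$ is incompressible. By Claim 2, no component of $S$ can be isotoped into
$C_0$ or $C_1$. In the next claim we collapse $\Sigma\times I$ to $\Sigma$, and write
$F_j=S\cap C_j$. Call a surface in $C_j$ \emph{reduced} if it is incompressible, each
component meets $\Sigma$, and no component is a disk or is parallel into $\Sigma$.

We use two standard facts. First, if a component of an incompressible surface is parallel
into $\Sigma$, so are all components inside the region of parallelism
\cite[Corollary 3.2]{W}. Hence there is an innermost one. Second, the boundary of a
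compressing disk for $F_j$ bounds a disk in $S$. Since $E$ is irreducible, replacing the
latter disk by the former is an isotopy of $S$. This \emph{disk swap} deletes some
components of $F_{1-j}$ and leaves the others unchanged.

\begin{claim}
$S$ can be isotoped so that $F_0$ and $F_1$ are reduced.
\end{claim}

\begin{proof}
Making $S$ transverse to a spine of $C_0$, we may assume that $F_0$ consists of essential
disks and vertical annuli. Take as few disks as possible. By a disk swap, $F_1$ is then
incompressible. Its boundary curves are essential and $\chi(F_1)<0$, so it has no disks,
by Claim 1.

Among all positions in which $F_1$ is incompressible and has no disks, choose one with
$\chi(F_1)$ maximal, and then with $|S\cap\Sigma|$ minimal. No annulus of $F_1$ is
parallel into $\Sigma$, for an innermost one could be pushed across. So $\chi(F_1)=0$, by
Claim 2 and maximality. A disk swap shows that $F_0$ is incompressible. Its boundary
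curves are essential and $\chi(F_0)<0$, so it has no disks either. Thus all curves of
$S\cap\Sigma$ are essential in $S$.

Finally, minimize $|S\cap\Sigma|$ among the positions with this last property. Both $F_j$
are incompressible and have no disks. No component is parallel into $\Sigma$, for pushing
an innermost one across would delete its boundary curves.
\end{proof}

\begin{claim}
A reduced surface $F\subset C_j$ can be isotoped so that its only critical points in a
collar of $\Sigma$ are saddles, and the rest of it is a reduced family of annuli.
\end{claim}

\begin{proof}
We use induction on $|\chi(F)|$. If $\chi(F)<0$, let $F'$ be given by Claim 2. We recover
$F$ from $F'$ by attaching a band along an arc $\delta\subset\Sigma$ and pushing it into
$C_j$. This is one saddle, so we are done if $F'$ is reduced.

Otherwise let $G$ be an innermost component of $F'$ parallel into $\Sigma$, say to the
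subsurface $R$. The arc $\delta$ meets $G$, since $F$ is reduced. If $\delta\subset R$,
then the disk $\delta\times I$ in the region of parallelism compresses $F$. If $\delta$
lies outside $R$ and has both ends on $G$, then a component of $F$ is parallel into
$\Sigma$. So $\delta$ joins $G$ to a boundary curve $y$ of another component $G'$. Let
$R^+$ be the union of $R$, the band and a collar of $y$. Then $\chi(R^+)<0$, and $F$ is
obtained from $F^*=F'-G$ by attaching $R^+$ along $y$ and pushing it into $C_j$.

Suppose that $G'$ is parallel to $R'\subset\Sigma$. If $R^+$ lies outside $R'$, then
$G'\cup R^+$ is parallel into $\Sigma$. If $R^+\subset R'$, then the image of $\pi_1(R^+)$
in $\pi_1(C_j)$ lies in that of $\pi_1(G')$, so $G'\cup R^+$ is not $\pi_1$-injective. Both
are impossible. The other components of $F^*$ belong to $F$, so $F^*$ is reduced.

The surface $R^+$ is built from a collar of $y$ by adding bands. So $F$ is obtained from
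$F^*$ by saddles, and the induction applies to $F^*$.
\end{proof}

\begin{claim}
\begin{enumerate}
\item Let $Z\subset C_j$ have a frontier consisting of incompressible annuli. If an
annular component of $Z\cap\Sigma$ has a half-disk in $Z$, it cuts off a trivial solid
torus. The same holds after cutting $Z$ along a disk with boundary in $\Sigma$.
\item A cap meets $\Sigma$ in an even level, and divides $C_j$ into a thick end and a
thin end.
\item Let $Z$ be a thick end. The non-annular part $Q$ of $Z\cap\Sigma$ is a
twice-punctured torus or a four-punctured sphere. Let $\mu\subset Q$ bound a compressing
disk in $Z$, and choose it non-separating in $Q$ if possible. Compression gives a surface
$Q_\mu$ consisting of annuli and possibly a torus, which is incompressible in $Z$ cut
along the disk. An essential arc of $Q$ has a half-disk in $Z$ if and only if it can be
isotoped off $\mu$, and then either has both ends on one curve, or spans an annulus of
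$Q_\mu$ which cuts off a trivial solid torus.
\end{enumerate}
\end{claim}

\begin{proof}
(1) The annulus and the frontier annulus met by the half-disk form a torus. The half-disk
compresses it to a sphere, which bounds a ball in $C_j$. The ball contains no
incompressible annulus, so the torus bounds a trivial solid torus.

(2) No region $G$ of the cap has a sphere in its boundary, so $\chi(G)\leq0$. These numbers
add up to $\chi(C_j)=-1$, and $\chi(G\cap\Sigma)=\chi(\partial G)=2\chi(G)$. So all the
non-annular regions of the level lie on a single $G$, and the level is even.

Take an essential disk meeting the cap minimally. If it misses the cap, it compresses
$G\cap\Sigma$. If not, as in Claim 2 we get a half-disk which meets an annulus of the cap
in a spanning arc. By (1), its other arc lies in a non-annular region. The frontier of a
neighborhood in $G$ of the half-disk and the annulus then compresses $G\cap\Sigma$.

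(3) No boundary curve of $Z\cap\Sigma$ is null-homotopic in $Z$. So the compressible
component is not an annulus, a pair of pants or a once-punctured torus, and it has
$\chi=-2$. The curve $\mu$ is not peripheral, which gives the form of $Q_\mu$. A torus
appears only if $\mu$ separates, and a compression of it would give a non-separating
choice of $\mu$.

Suppose that an arc $u$ has a half-disk, and meets $\mu$ minimally in a nonempty set.
Intersect the half-disk with the disk of $\mu$. An outermost arc gives a subarc
$w\subset u$, essential in $Q-\mu$ and with both ends on one side $\mu^+$ of $\mu$, such
that surgery of $\mu$ along $w$ gives two curves which bound disks in $Z$. Neither curve is
peripheral in $Q$. If $\mu$ separates, the two curves must then be non-separating,
contrary to the choice of $\mu$. Otherwise $Q-\mu$ is a four-punctured sphere, and $w$
must cut off an annulus around the other copy $\mu^-$ of $\mu$. Every subarc of $u$ leaving
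$\mu^-$ then ends on $\mu^+$. So $u$ meets $\mu^+$ more often than $\mu^-$, which is absurd.

Thus $u$ misses $\mu$, and its half-disk can be taken to miss the disk of $\mu$. An arc
missing $\mu$ lies in an annulus of $Q_\mu$. If it does not span the annulus, it cuts off a
disk, which gives a half-disk. If it does, (1) applies.
\end{proof}

By Claims 3 and 4, we may assume that $S$ consists of two caps and a surface in
$\Sigma\times I$ with $|\chi(S)|$ saddles, at distinct heights, and no other critical
points. We will use the following observation several times.
\begin{quote}
$(**)$\ If a family of curves cuts the incompressible surface $S$ into pieces none of
which is a disk, then all the curves are essential in $S$, and every union of pieces is
$\pi_1$-injective in $E$.
\end{quote}
In particular $S$ meets each nonsingular $\Sigma\times\{t\}$ in a level.

\begin{claim}
Consider the level between two consecutive saddles, and the arcs along which it is cut to
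give the adjacent levels. If both arcs lie in one region with $\chi=-1$, then they cannot
be made disjoint.
\end{claim}

\begin{proof}
Otherwise we can interchange the heights of the saddles. In the new middle level the region
has been cut along both arcs, so one of its pieces is a disk. This contradicts $(**)$.
\end{proof}

Each saddle changes the Euler characteristic of the black part by one. The first and last
levels are even by Claim 5, so even and odd levels alternate. Consider two successive even
levels. If they have opposite colors, both saddles cut regions of the color of the top
level, and they form an exchange block. If they have the same color, both are obtained from
the odd level between them by cutting its non-annular region of the other color. By Claim 6
the block is toroidal, parallel or folded. This completes the proof of Theorem 3.

\begin{proof}[Proof of Corollary 1]
Write $S$ as a chain. In each even level take the annuli of the color opposite to that of
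the level. Their boundaries are all the curves of these levels, so they cut $S$ into pieces
with $\chi\geq-2$. They are incompressible by $(**)$.

Suppose that one of them, $R$, is parallel to $R'\subset S$ across a solid torus $V$. By
$(**)$ there is no saddle on $R'$. So a non-annular level region inside $V$ would continue
vertically to both caps. By Claim 5 it would have $\chi=-2$, and every saddle would lie on
$R'$, which is impossible. Thus $V$ meets $\Sigma\times\partial I$ in annuli, and it does
meet it, because $R'$ has no maxima or minima in $\Sigma\times I$. These annuli are
longitudinal in $V$. An outermost one, on the side away from $R$, is parallel to an annulus
of a cap. This contradicts the definition of a cap.
\end{proof}

\begin{proof}[Proof of Corollary 2]
By the annulus theorem, $A$ is not homotopic into $S$. It misses the meridian disks of $R_0$
and $R_1$ which avoid $k$, and these are essential disks of $C_0$ and $C_1$. So the proof of
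Theorem 3 can be done in the complement of $A$. Indeed, we start Claim 3 with copies of the
first disk, and use the last sentence of Claim 2. In Claim 4 the surface $R$ cannot contain
$A$, since it is parallel into $S$. We get a chain whose levels and saddles miss $A$, and in
which no curve is parallel to $A$.

In each odd level $A$ lies in a once-punctured torus, so the level has a separating curve.
Cut the chain at the levels which have no separating curve. These include the first and the
last, by Claim 5. Inside one of the resulting stretches all separating curves are copies of
one curve $s$. The remaining curves of each level are copies of a non-separating curve $a$,
on the side of $s$ away from $A$. No saddle cuts the once-punctured torus containing $A$, for
this would create curves parallel to $A$. So Claim 6 applies at every interior level of the
stretch.

The possible saddles are $aa\to s$, $as\to a$ and their inverses. By Claim 6, a saddle
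$s\to aa$ or $a\to as$ can only be followed in the stretch by one of the same kind. Since $s$
eventually disappears, $a\to as$ never occurs. So the first saddle is $aa\to s$, and by Claim
6 it is repeated until no copy of $a$ is left. Then comes $s\to a'a'$ with
$\Delta(a,a')\geq2$, repeated until no copy of $s$ is left. Thus the stretch consists of $p$
parallel copies of a toroidal block. At each of its ends there are $2p$ parallel curves,
forming nested pairs around the non-annular region. The number $p$ is the same for all
stretches.

Cut $C_j$ along the disk of $\mu$. The annuli of the cap now lie in a solid torus or in
$T^2\times I$, and so are parallel to annuli in its boundary. Each of the latter contains a
copy of the disk, by the definition of a cap. So the annuli of the cap are nested in the same
way. Hence $S$ has $p$ components, and $p=1$.
\end{proof}

\section{Proof of Theorems 1 and 2}

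Let $N$ be a taut stack with frontier $S$. We choose some \emph{thin surfaces} in $N$. For each
valley not belonging to a thick end, take a level copy of it. At a thick end, compress the
valley along $\mu$, push the result into the end, and discard the annuli which cut off
trivial solid tori. The thin surfaces divide $N$ into two outer pieces, possibly empty, and one
\emph{slab} for each peak.

Call a disk in one of these pieces \emph{bad} if it is a compressing disk for $S$, or a
compressing disk or half-disk for a thin surface. Suppose that $S$ compresses in $N$. By
surgery we may assume that the compressing disk meets the thin surfaces only in curves and arcs
which are essential in them. Then the disk itself, or an innermost or outermost subdisk, is
bad. The outer pieces contain no bad disk, by Claim 5 and (P1). So Theorem 1 follows from the
next claim.

\begin{claim}
A slab contains no bad disk.
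\end{claim}

\begin{proof}
A level copy of the peak $Q$ divides the slab into an upper part $U$ and a lower part $L$.
Each of them is a regular neighborhood of a spine, which consists of its thin surface and a
graph. Next to a valley $P$, the part is $Q\times I$, and the graph lies in $S$. It exists
because, by (a), $Q$ is a regular neighborhood of the union of $P$ and a graph. At a thick end
the graph consists of an edge dual to the disk of $\mu$, and a core of the annulus of $S$ on
each of the trivial solid tori mentioned above. In both cases some edge has a meridian, an arc
or a curve, which is essential in $Q$. In the first case this follows from (P3), and in the
second it is $\mu$.

The surface $S\cap U$ is incompressible in $U$. The double of $U$ along it is a union of
compression bodies, whose negative boundary is the double of the thin surface. So there is no
bad disk in $U$, and similarly there is none in $L$.

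Call an essential arc or curve of $Q$ \emph{high} if it has a half-disk or a compressing disk
in $U$, and \emph{low} if it has one in $L$. High arcs are upper arcs. For $U=Q\times I$ this is
seen by projecting the half-disk to $Q$, since homotopic arcs are isotopic. Similarly low arcs
are lower arcs.

High or low curves occur only at thick ends, and they are not peripheral. They cannot occur on
both sides of $Q$, since $\chi(S)<0$. If a high curve misses a low arc, we can band it to
$\partial Q$ in the complement of that arc and obtain a high arc. The same holds with high and
low interchanged. So, by tautness, nothing high is disjoint from anything low.

Suppose that $D$ is a bad disk. Sweep the complement of the spines by copies $Q_t$ of $Q$,
$0<t<1$, from top to bottom, and put $D$ in general position. For regular $t$, let $X_t$ be the
set of components of $D\cap Q_t$ which are essential in $Q_t$. If $X_t$ were empty, surgery
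along disks of $Q_t$ would give a bad disk in $U$ or $L$. So $X_t\neq\emptyset$.

Take an element of $X_t$ which is an innermost curve in $D$. If there are no curves, take an
outermost arc, cutting off a subdisk which misses the thin surfaces. The interior of the subdisk
meets $Q_t$ only in inessential curves and arcs, and these can be removed by surgery. So $X_t$
has a high or a low element. It cannot have both, and we call $t$ high or low accordingly.

For $t$ near $0$, the intersection $D\cap Q_t$ consists of meridians of edges of the upper
spine, and possibly a copy of the intersection of $D$ with the upper thin surface. All of these
miss an essential meridian, which is high. So $t$ is high. In the same way, $t$ is low near $1$.

Hence the label changes at some tangency, in the interior or on the boundary of $D$. But the
intersections just above and just below a tangency can be made disjoint in $Q$, because they
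are push-offs of the singular intersection to the two sides of $D$. This gives a high element
disjoint from a low one, a contradiction.
\end{proof}

We turn to Theorem 2. In a pruned stack the upper and lower arcs lie in non-annular components
of the peaks, by (P1), (P2) and Claim 5(1). So, when a peak $Q$ is split, the boundary curves of
$Q-u$ and $Q-v$ are essential in $\Sigma$.

\begin{claim}
A splitting is an isotopy of $N$. If it does not fail, the result is a stack. If $S$ is
incompressible, it does not fail.
\end{claim}

\begin{proof}
Since $v$ misses the valley below $Q$, we can insert a layer $Q-v$ below the layer $Q$. The arc
$u$ has a half-disk going up, either in the layer $Q$ or in the thick end. Since $u$ misses $v$,
we can extend it vertically down to the middle of the new layer. Removing a neighborhood of this
disk from $N$ is an isotopy, and it gives the layers $Q-u$, $Q-u-v$ and $Q-v$.

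Suppose first that no thick end is involved. Only the essentiality of $\partial(Q-u-v)$ is in
question. The boundary curves of the new subsurfaces cut $S$ into the annuli of the ends and
copies of the differences between peaks and adjacent valleys. The two differences next to
$Q-u-v$ consist of annuli and a pair of pants each. The others have boundaries essential in
$\Sigma$. So no piece is a disk, and by $(**)$ the splitting does not fail if $S$ is
incompressible.

Now suppose that $Q$ belongs to a thick end, say $Z_0$. Cutting $Z_0$ along the half-disk turns
its frontier into a family of annuli and one disk $D$. This disk is essential, since
$\partial D\subset\partial(Q-u)$. The frontier $F$ of the new end is obtained by adding a band
along $v$, so $\chi(F)=0$. If the splitting does not fail, neither $F$ nor $Q-u-v$ has a disk.
So both consist of incompressible annuli, and the new end is thin.

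Finally let $S$ be incompressible. The union of the old frontier annuli and the band is
$\pi_1$-injective, by $(**)$. So is $F$, which is obtained from it by cutting along an arc. If the
band missed $D$, then $F$ would contradict Claim 1. So the band meets $D$, and $F$ consists of
incompressible annuli. Hence the splitting does not fail.
\end{proof}

Splitting a peak with $\chi=-1$ produces a disk, so it fails. A successful splitting therefore
replaces a peak with $\chi=-2$ by peaks with $\chi=-1$, and pruning creates no peaks. The two
stacks of the chain have $m+1$ peaks with $\chi=-2$, one for each even level. This gives the
bound. If a splitting fails, then $S$ is compressible by Claim 8. If none fails, both sides of $S$
are isotopic to taut stacks, and $S$ is incompressible by Theorem 1. This proves Theorem 2.

\section{Proof of Theorems 4 and 5}

The Whitehead graph of a family of cyclically reduced words has the generators and their inverses
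as vertices. It has an edge from $x$ to $y^{-1}$ for each pair $xy$ of cyclically consecutive
letters.

\begin{claim}
Suppose that a link in a handlebody of genus at least two has a connected Whitehead graph without
cut vertices. Then every essential disk meets it at least twice.
\end{claim}

\begin{proof}
Whitehead's lemma \cite{St} says that no essential disk misses such a link. If a disk met it once,
the frontier of a neighborhood of the disk and the component that it meets would be an essential
disk missing the link.
\end{proof}

\begin{proof}[Proof of Theorem 4]
Write $T=\mathbb{R}^2/\mathbb{Z}^2$, and let $o\in T$ be the image of the origin. Choose the
coordinates so that the meridians of $R_0$ and $R_1$ have $\Delta\geq2$ with each of $(1,1)$,
$(3,2)$, $(1,-1)$ and $(1,-2)$. This is achieved by applying a high power of a hyperbolic matrix.

Let $q\colon I\to\mathbb{R}^2-\mathbb{Z}^2$ be a path with ends close to lattice points. Its graph
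in $T\times I$, the arc $\{o\}\times I$ and two short arcs in $T\times\partial I$ form a
$(1,1)$-knot. Paths homotopic relative to their ends give isotopic knots.

Suppose that $q$ closely follows a lattice polygon with edges $w_1v_1,\dots,w_gv_g$, where the
$v_i$ are primitive vectors, $w_i\geq2$ and $g\geq2$. Let $\Gamma$ consist of curves of slopes
$v_1,\dots,v_g$ on successive tori, joined along $\{o\}\times I$. The knot lies in $N(\Gamma)$,
where it represents $x_1^{w_1}\cdots x_g^{w_g}$. The Whitehead graph of this word contains a cycle
through all its vertices. So if $\Gamma$ is a toroidal graph, then $\partial N(\Gamma)$ is a
meridionally incompressible surface of genus $g$, by $(*)$ and Claim 9.

Consider the two polygons from $(0,0)$ to $(6,0)$ with edges
\[
\Pi:\ 3(1,1),\ 3(1,-1); \qquad \Pi':\ 2(3,2),\ 2(-1,0),\ 2(1,-2).
\]
Raise their ends slightly. The polygon $\Pi$ crosses the lines $y\in\mathbb{Z}$ at $(1,1)$, $(2,2)$,
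$(4,2)$ and $(5,1)$. Push it to the right at these points, and below its vertex $(3,3)$. The polygon
$\Pi'$ crosses these lines at
\[
(\tfrac32,1),\ (3,2),\ (\tfrac92,3),\ (\tfrac92,3),\ (5,2),\ (\tfrac{11}2,1).
\]
Push it to the left at $(3,2)$ and $(5,2)$, and push its middle edge below $y=4$. Both paths now
cross the open intervals
\[
(1,2)\times\{1\},\quad (2,3)\times\{2\},\quad (4,5)\times\{2\},\quad (5,6)\times\{1\}
\]
in this order. The only other crossings are two consecutive ones of $\Pi'$ with $(4,5)\times\{3\}$,
which cancel. The strips between the lines contain no lattice points, so the two paths are homotopic
in $\mathbb{R}^2-\mathbb{Z}^2$.

It follows that all concatenations of $n$ polygons, each a translate of $\Pi$ or $\Pi'$, give the
same knot. Consecutive slopes have $\Delta=2$ within $\Pi$ and $\Pi'$, and $\Delta\in\{2,3,5,8\}$ at
a junction. So each concatenation defines a toroidal graph. If $j$ of the polygons are translates of
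$\Pi'$, the surface has genus $2n+j$.
\end{proof}

For Theorem 5 we join two families of parallel surfaces whose boundaries are paired by different
reflections, in the spirit of Oertel's surfaces for star links \cite{O}.

Let $J$ be the figure eight knot, drawn as the pretzel knot $(2,1,1)$, and let $V=N(J)$. The pretzel
surface is a once-punctured Klein bottle. The frontier $F$ of its neighborhood in the exterior of $J$
is a separating twice-punctured torus, and it is incompressible \cite{HT}. The cocore of the band with
two half-twists is one of the standard unknotting tunnels of $J$, and it cuts the Klein bottle into an
annulus. So it lifts to a non-separating arc $\tau\subset F$ with both ends on one boundary curve $d$.
Let $e$ be the other boundary curve. Choose a basis $a,b,e$ of $\pi_1(F)$ in which $\tau$, closed up
along $d$, represents $a$, and $d=eaba^{-1}b^{-1}$.

Take a product neighborhood $F\times[-1,1]$ of $F=F\times\{0\}$, and put
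\[
A_1=d\times[-1,1],\qquad A_{-1}=e\times[-1,1].
\]
On a torus inside $V$ parallel to $\partial V$, choose a curve $z$ having $\Delta\geq2$ with both $d$
and the meridian of $V$. Join $d$ to $z$ by a monotone arc, and let $W$ be a regular neighborhood of
this graph in $V$, with $W\cap\partial V=A_1$. Its frontier $H$ in $V$ is a twice-punctured torus. It
is incompressible in the closure of $V-W$. To see this, glue to $V$ a solid torus whose meridian has
$\Delta\geq2$ with $d$, and apply $(*)$.

The union $X=(F\times[-1,1])\cup W$ is a handlebody with basis $a,b,e,z$. Join the ends of $\tau$ by an
arc $\kappa\subset W$ which descends from $\partial V$ while winding twice along $d$, runs twice along
$z$, and returns straight up. We choose it so that $k=\tau\cup\kappa$ represents $ad^2z^2$ in $X$. The
arc $\kappa$ has a single minimum, so it is parallel into $\partial V$. The union of an unknotting
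tunnel of $J$ and an arc on $\partial N(J)$ has tunnel number one \cite[Lemma 3.1]{E2}, so $k$ has
tunnel number one.

The Whitehead graph of the words $e$ and $a(eaba^{-1}b^{-1})^2z^2$ contains the cycle
\[
a,\ e^{-1},\ e,\ a^{-1},\ z,\ z^{-1},\ b^{-1},\ a
\]
and the path $a,b,a^{-1}$. By Claim 9, every essential disk of $X$ meets $k\cup e$ at least twice.

Now let $p\geq2$. Take $F\times\{-1\}$, $F\times\{1\}$, and $p-2$ further parallel copies of $F$ beyond
the latter. Their boundaries cut $\partial V$ into annuli $A_i$, $i\in\mathbb{Z}/2p$, numbered cyclically
in agreement with the notation above. Put $y_i=A_i\cap A_{i+1}$. The copies of $F$ join $y_i$ to
$y_{-1-i}$. In $V$ take $H$ and $p-1$ parallel copies of it outside $W$, joining $y_i$ to $y_{1-i}$. Let
$S_p$ be the union of these $2p$ surfaces. It is closed and misses $k$. The two reflections generate a
transitive group on $\mathbb{Z}/2p$, so $S_p$ is connected. Since $\chi(S_p)=-4p$, its genus is $2p+1$.

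\begin{claim}
$S_p$ is meridionally incompressible in $S^3-k$.
\end{claim}

\begin{proof}
Cut $S^3$ along $S_p$ and the annuli $A_i$ with $i\neq1$, which miss $k$. The pieces are $X$, copies of
the two sides of $F$ in the exterior of $J$, a copy of the closure of $V-W$, and products $F\times I$ and
$H\times I$.

The surface $S_p$ meets each piece other than $X$ in incompressible twice-punctured tori. So the annuli are
incompressible in these pieces. They have no half-disks there, for the frontier of a neighborhood of an
annulus and its half-disk would compress one of the punctured tori. In $X$ the annulus $A_{-1}$ is
incompressible. It has no half-disk missing $k$, since such a disk would meet $k\cup e$ only once.

Suppose that $D$ is a compressing disk for $S_p$ which meets $k$ at most once, and choose it to meet the
annuli minimally. By surgery, the intersection consists of spanning arcs of the annuli. If there is such an
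arc, then $D$ has two outermost subdisks, and one of them is a half-disk missing $k$, which is impossible.
So $D$ lies in one piece, which must be $X$. Then $D$ is an essential disk of $X$ meeting $k\cup e$ at most
once, a contradiction.
\end{proof}

The knot $k$ does not depend on $p$, so this proves Theorem 5.

\begin{thebibliography}{IOR}

\bibitem[B]{B} D. Bachman, \emph{Heegaard splittings with boundary and almost normal surfaces},
Topology Appl. 116 (2001), 153--184.

\bibitem[CG]{CG} A. Casson and C. McA. Gordon, \emph{Reducing Heegaard splittings},
Topology Appl. 27 (1987), 275--283.

\bibitem[E1]{E1} M. Eudave-Mu\~noz, \emph{Incompressible surfaces in tunnel number one knot
complements}, Topology Appl. 98 (1999), 167--189.

\bibitem[E2]{E2} M. Eudave-Mu\~noz, \emph{Essential meridional surfaces for tunnel number one knots},
arXiv:math/9908053.

\bibitem[E3]{E3} M. Eudave-Mu\~noz, \emph{Incompressible surfaces and $(1,1)$-knots},
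arXiv:math/0201121.

\bibitem[E4]{E4} M. Eudave-Mu\~noz, \emph{Incompressible surfaces and $(1,2)$-knots},
Geom. Topol. Monogr. 12 (2007), 35--87.

\bibitem[EN]{EN} M. Eudave-Mu\~noz and M. Neumann-Coto, \emph{Acylindrical surfaces in 3-manifolds and
knot complements}, arXiv:math/0603589.

\bibitem[ER]{ER} M. Eudave-Mu\~noz and E. Ram\'{\i}rez-Losada, \emph{Meridional surfaces and
$(1,1)$-knots}, Trans. Amer. Math. Soc. 361 (2009), 671--696.

\bibitem[ES]{ES} M. Eudave-Mu\~noz and G. Santiago-Gonz\'alez, \emph{Knots of tunnel number one and
meridional tori}, Pacific J. Math. 288 (2017), no. 2.

\bibitem[HT]{HT} A. Hatcher and W. Thurston, \emph{Incompressible surfaces in 2-bridge knot
complements}, Invent. Math. 79 (1985), 225--246.

\bibitem[IOR]{IOR} K. Ichihara, M. Ozawa and J. H. Rubinstein, \emph{Thin position for incompressible
surfaces in 3-manifolds}, arXiv:1511.00749.

\bibitem[K]{K} T. Kobayashi, \emph{Structures of the Haken manifolds with Heegaard splittings of genus
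two}, Osaka J. Math. 21 (1984), 437--455.

\bibitem[MS]{MS} K. Morimoto and M. Sakuma, \emph{On unknotting tunnels for knots},
Math. Ann. 289 (1991), 143--167.

\bibitem[O]{O} U. Oertel, \emph{Closed incompressible surfaces in complements of star links},
Pacific J. Math. 111 (1984), 209--230.

\bibitem[RS]{RS} J. H. Rubinstein and M. Scharlemann, \emph{Genus two Heegaard splittings of orientable
three-manifolds}, arXiv:math/9712262.

\bibitem[ST]{ST} M. Scharlemann and A. Thompson, \emph{Thin position for 3-manifolds},
Contemp. Math. 164 (1994), 231--238.

\bibitem[St]{St} J. Stallings, \emph{Whitehead graphs on handlebodies}, in Geometric Group Theory Down
Under, de Gruyter, 1999, 317--330.

\bibitem[W]{W} F. Waldhausen, \emph{On irreducible 3-manifolds which are sufficiently large},
Ann. of Math. 87 (1968), 56--88.

\end{thebibliography}

\end{document}
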